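\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\LATE}{\mathrm{LATE}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{Efficient GMM Is Always LATE\\ If and Only If the Instruments Are Nested}}
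\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With several monotone binary instruments and heterogeneous effects, a GMM estimand is a signed average of compliance-type LATEs. Chow and Kasahara (2026) give a sufficient condition for the average to be convex, which efficient weighting need not satisfy. We determine exactly when efficient weighting guarantees convexity. Two-step and iterated GMM are convex averages under every data-generating process if and only if the instruments are nested. In nested designs every complier type receives positive weight, whatever the signs of the weights on the Wald estimands. In every other design, including independently randomized instruments, and for almost every first stage, there is an outcome distribution under which everyone gains from treatment while two-step, iterated, and continuously updated GMM are all negative. In those designs no estimand with the efficient GMM influence function is always a convex average. We also classify general discrete instruments under Imbens--Angrist monotonicity, and specifications with discrete covariates.
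\end{abstract}

\section{Introduction}

A researcher with more instruments than treatments is usually advised to weight the moment conditions efficiently. The standard choices are two-step GMM (TSGMM), iterated efficient GMM (EGMM), and the continuously updated estimator (CUE). When treatment effects are heterogeneous, following this advice changes the quantity being estimated. A minimal requirement on the new quantity is that it be a convex average of local average treatment effects (LATEs). Otherwise it may be negative for a treatment that helps everyone.

\citet{CK} study this requirement for a binary treatment and $L\ge2$ binary instruments, each of which moves treatment monotonically. Their Proposition~4 writes a GMM estimand as a combination of the $L$ instrument-specific Wald estimands, with explicit shares. Their Proposition~3 shows that each Wald estimand is a convex average of LATEs if the instruments satisfy positive regression dependence (PRD). So PRD and nonnegative shares together are sufficient. Efficient weighting can make shares negative, however, and they conclude that it carries no such guarantee. This leaves three matters open: which instrument distributions, if any, make efficient GMM safe; whether failures elsewhere require an unusual first stage; and whether a different efficient estimator could avoid them. Theorem~\ref{thm:main} settles all three in their model, for every $L$ and without PRD.

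The safe designs are exactly the nested ones, in which the instruments can be labeled so that $Z_1\ge\dots\ge Z_L$. Cumulative thresholds of examiner leniency are the leading example. In such a design TSGMM and EGMM put strictly positive weight on every complier type, under any pattern of heteroskedasticity. Negative Wald shares can occur, but they do not signal a negative weight on anyone's treatment effect.

In every other design the failure requires nothing special of the first stage. Fix any distribution of compliance types that has full support, makes the instruments relevant, and lies off one hyperplane. The outcomes can then be chosen so that $Y(1)>Y(0)$ for everyone and TSGMM, EGMM, and CUE are all negative. This includes independent instruments, for which two-stage least squares (2SLS) and every Wald estimand have the correct sign. The exceptional hyperplane cannot be dropped in general.

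Changing the estimator does not help. The failure is already present to first order at distributions where the moment conditions hold, so it is shared by every estimand with the efficient influence function there. Efficiency in the sense of \citet{Hansen} and a guaranteed LATE interpretation are therefore compatible if and only if the instruments are nested.

The positive half of the theorem is short, and most of the work is in the converse. Efficient GMM avoids instrument values at which the residual variance is large, but those values cannot be chosen freely. A valid instrument affects the variance only through treatment, so a noisy $Y(1)$ raises it on an upward-closed set of values and a noisy $Y(0)$ on a downward-closed set. We prove that every non-nested design has two such sets whose avoidance forces two compliance types to receive opposite signs (Proposition~\ref{prop:conflict}).

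The paper belongs to the literature on the causal content of IV estimands. The weight formulas for a constructed instrument are due to \citet{IA} and \citet{HUV}. Our positive result combines them with the equivalence, found in \citet{Angrist}, between efficient estimation with group dummies and weighted least squares on group means. \citet{MTW} show that 2SLS can weight complier groups negatively under instrument-by-instrument monotonicity, and \citet{Goff} studies identification under that assumption. \citet{BBMT} and \citet{Sloczynski} ask when 2SLS with covariates is causally interpretable. Section~\ref{sec:ext} gives exact conditions of that kind for efficient GMM.

A second literature treats GMM under misspecification \citep{HI,HL,ACT}. \citet{Kolesar} shows that the LIML estimand can leave the convex hull of the LATEs, \citet{Andrews} analyzes the two-step and continuously updated estimands, and \citet{DY} give an example in which CUE has the wrong sign. These papers do not classify the designs in which TSGMM and EGMM are safe. \citet{Kang} studies efficient estimation of a given pseudo-true value, which is a separate question.

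Section~2 states the model. Section~3 gives the classification, and Section~4 extends it to other instruments and to covariates. Section~5 discusses two designs, and Section~6 concludes. All proofs are in the Appendix.

\section{Framework}

\subsection{Setup and compliance types}

We observe an outcome $Y$, a treatment $D\in\{0,1\}$, and instruments $\bZ\in\{0,1\}^L$ with $L\ge2$. A \emph{design} is a law $\mu$ for $\bZ$ whose covariance matrix $\Sigma$ is positive definite. Write $S$ for its support, $\mu_z>0$ for the mass of $z\in S$, and $q=\E[\bZ]\in(0,1)^L$.

Order $S$ coordinatewise. An \emph{up-set} is a subset of $S$ that contains every point of $S$ above any of its members, and a \emph{down-set} is the complement of an up-set. Each individual has potential outcomes $Y(0),Y(1)$ and a \emph{compliance type} $T:S\to\{0,1\}$, which gives the treatment taken at each instrument value.

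\begin{assumption}[Validity]\label{a:valid}
$(Y(0),Y(1),T)$ is independent of $\bZ$, $D=T(\bZ)$, $Y=Y(D)$, and $\E[Y(d)^2]<\infty$ for $d=0,1$.
\end{assumption}

\begin{assumption}[Monotonicity]\label{a:mono}
$T$ is nondecreasing.
\end{assumption}

\noindent Types are thus indicators of up-sets.\footnote{\citet{CK} define types on all of $\{0,1\}^L$. Every nondecreasing function on $S$ has a nondecreasing extension to the cube, and values off $S$ play no role.} The nonconstant ones are the \emph{complier types}. Put $\theta_t=\Pr(T=t)$ and, when $\theta_t>0$, $\LATE_t=\E[Y(1)-Y(0)\mid T=t]$. The propensity score is $p=\sum_t\theta_t\,t$.

\begin{definition}[LATE interpretation]
An estimand \emph{is LATE} at a law $P$ if its value is a convex combination of the $\LATE_t$ of the complier types with $\theta_t>0$.
\end{definition}

\subsection{Moment conditions and efficient weighting}

The moments are $g(\beta)=\Cov(\bZ,Y-\beta D)=g(0)-\beta\gamma$, where $\gamma=\Cov(\bZ,D)$. For $v:S\to[0,\infty)$ define
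\[
\Omega_v=\sum_{z\in S}\mu_z\,v(z)\,(z-q)(z-q)'.
\]
The second-moment matrix used by efficient GMM is $\Omega(\beta)=\Omega_{v_\beta}$, where
\[
v_\beta(z)=\E\bigl[\{Y-\beta D-\E[Y-\beta D]\}^2\mid \bZ=z\bigr].
\]

\begin{assumption}[Relevance and nondegeneracy]\label{a:rel}
Every entry of $\gamma$ is positive, and $\Omega(\beta)$ is positive definite for every $\beta$.
\end{assumption}

Let $\cP(\mu)$ be the set of laws with design $\mu$ that satisfy Assumptions~\ref{a:valid}--\ref{a:rel}. Call a type distribution $\theta$ \emph{admissible} if every type has positive mass and every entry of the implied $\gamma$ is positive.

One step of efficient reweighting, started at $\beta$, returns
\[
\Phi(\beta)=\frac{\gamma'\Omega(\beta)^{-1}g(0)}{\gamma'\Omega(\beta)^{-1}\gamma}.
\]
The TSGMM estimand is $\Phi(\beta^I)$, where $\beta^I$ is the first-step estimand under identity or 2SLS weighting. An EGMM estimand is a fixed point of $\Phi$. A CUE estimand \citep{HHY} minimizes $Q(\beta)=g(\beta)'\Omega(\beta)^{-1}g(\beta)$ over $\R$.\footnote{If the search is restricted to a compact interval with zero in its interior, our wrong-sign examples apply after rescaling $Y$.} The next definition covers efficient procedures in general.

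\begin{definition}[Hansen efficiency]\label{def:eff}
An estimand $\beta(\cdot)$ on $\cP(\mu)$ is \emph{Hansen-efficient} if the following holds. Suppose $g(\beta_0;P_0)=0$, $P_1$ has a bounded density with respect to $P_0$, and $P_\epsilon=(1-\epsilon)P_0+\epsilon P_1\in\cP(\mu)$ for $0\le\epsilon\le1$. Then, with $\gamma$ and $\Omega$ evaluated at $P_0$,
\begin{equation}\label{eq:eff}
\beta(P_\epsilon)=\beta_0+\epsilon\,\frac{\gamma'\Omega(\beta_0)^{-1}g(\beta_0;P_1)}{\gamma'\Omega(\beta_0)^{-1}\gamma}+o(\epsilon)\qquad(\epsilon\downarrow0).
\end{equation}
\end{definition}

\noindent Equation~\eqref{eq:eff} says that, where the moments hold, the estimand has the efficient influence function of \citet{Chamberlain}. Generalized empirical likelihood shares that influence function \citep{NS}. Nothing is required far from correct specification.

Along the path, $g(\beta_0;P_\epsilon)=\epsilon g(\beta_0;P_1)$. Hence \eqref{eq:eff} holds for any GMM estimand whose weighting matrix tends to $\Omega(\beta_0;P_0)^{-1}$. In particular, TSGMM is Hansen-efficient.

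\subsection{The type decomposition}

Let $\ip{f}{k}=\sum_z\mu_zf(z)k(z)$, and let $H=\{z\mapsto a'(z-q):a\in\R^L\}$ be the space of centered linear instruments. When $\Omega_v$ is positive definite, GMM with weighting matrix $\Omega_v^{-1}$ is IV with the single instrument $h_v(z)=\gamma'\Omega_v^{-1}(z-q)$. This element of $H$ satisfies
\begin{equation}\label{eq:normal}
\ip{v\,h_v}{k}=\ip{p}{k}\qquad\text{for all }k\in H.
\end{equation}
With $c_t=\Cov(\bZ,t(\bZ))$, Assumption~\ref{a:valid} gives $\gamma=\sum_t\theta_tc_t$ and $g(0)=\sum_t\theta_t\LATE_t\,c_t$. Therefore
\begin{equation}\label{eq:weights}
\frac{\gamma'\Omega_v^{-1}g(0)}{\gamma'\Omega_v^{-1}\gamma}=\sum_{t:\,\theta_t>0}\psi_t(v)\,\LATE_t,
\qquad
\psi_t(v)=\frac{\theta_t\ip{h_v}{t}}{\ip{h_v}{p}}.
\end{equation}
These are the composite type weights of \citet{CK}. Their denominator is $\gamma'\Omega_v^{-1}\gamma>0$, they sum to one, and they vanish for constant types. The choice $v=v_\beta$ gives $\Phi(\beta)$.

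\section{The classification of designs}

\subsection{The main result}

A design is \emph{nested} if, after relabeling, $Z_1\ge\dots\ge Z_L$ almost surely. Equivalently, $S$ is totally ordered.

\begin{theorem}[Efficient GMM and nested instruments]\label{thm:main}
For any design $\mu$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item The design is nested.
\item TSGMM is LATE at every $P\in\cP(\mu)$.
\item Every EGMM estimand is LATE at every $P\in\cP(\mu)$.
\item Some Hansen-efficient estimand is LATE at every $P\in\cP(\mu)$.
\end{enumerate}
If $\mu$ is nested, then at every $P\in\cP(\mu)$ an EGMM estimand exists, and $\psi_t(v_\beta)>0$ for every $\beta$ and every complier type with $\theta_t>0$.

If $\mu$ is not nested, there is a vector $b\ne0$, depending only on $\mu$, such that the following hold for every admissible $\theta$ with $b'\gamma\neq0$.
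\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item Some $P\in\cP(\mu)$ with type distribution $\theta$ has $Y(1)>Y(0)$ almost surely and negative TSGMM, EGMM, and CUE estimands. At this $P$ the EGMM fixed point is unique and attracts every starting value.
\item Each Hansen-efficient estimand is negative at some $P\in\cP(\mu)$ that has type distribution $\theta$ and $\LATE_t>0$ for all $t$.
\end{enumerate}
The admissible $\theta$ form a nonempty open subset of the simplex, and $b'\gamma\ne0$ for almost all of them.
\end{theorem}

\noindent Condition (a) involves only the support of the instruments. The theorem also covers multivalued ordered instruments entered through their threshold dummies, with or without products of those dummies. Such a specification is again a vector of binary instruments with the same order. So if two instrument values are incomparable, adding interactions does not restore the guarantee.

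\subsection{Positive weights in nested designs}

Call the instruments \emph{block-saturated} if $S$ has a partition such that $H$ consists of all functions with $\mu$-mean zero on each block. A nested design is block-saturated with a single block.

\begin{lemma}[Saturation gives nonnegative weights]\label{lem:pos}
Suppose the instruments are block-saturated and the types with positive mass are totally ordered. If $v\ge0$, $\Omega_v$ is positive definite, and $\theta_t>0$, then $\psi_t(v)\ge0$. The inequality is strict if $t$ is nonconstant on some block.
\end{lemma}

\noindent In a nested design let $z^j$ be the point whose first $j$ coordinates equal one, for $j=0,\dots,L$, and put $p_j=p(z^j)$. Suppose $v>0$ and set $\omega_j=\mu_{z^j}/v(z^j)$. Then \eqref{eq:normal} gives $h_v=(p-c)/v$, where $c=\sum_j\omega_jp_j/\sum_j\omega_j$. The compliers at the $\ell$th threshold receive weight proportional to
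\begin{equation}\label{eq:closed}
(p_\ell-p_{\ell-1})\sum_{i<\ell\le j}\omega_i\,\omega_j\,(p_j-p_i).
\end{equation}
The $\ell$th Wald share instead has the sign of $h_v(z^\ell)-h_v(z^{\ell-1})$. Division by $v$ can make $h_v$ nonmonotone, and so produce negative shares. It cannot change the sign of $h_v$, and a single sign change is enough for positive type weights.

\subsection{Negative weights in all other designs}

For $F\subseteq S$, let $H_F=\{h\in H:h=0\text{ on }F\}$.

\begin{definition}[Conflict]\label{def:conflict}
A \emph{conflict} consists of an up-set $U^+$, a down-set $U^-$, types $s$ and $t$, and a constant $\kappa>0$ such that, with $F=U^+\cup U^-$,
\[
\ip{h}{s}=-\kappa\ip{h}{t}\quad\text{for all }h\in H_F,
\]
and $\ip{h}{s}\ne0$ for some $h\in H_F$. Either set may be empty.
\end{definition}

\noindent In a conflict, an instrument that avoids $F$ can weight one of the two types positively only by weighting the other negatively. The definition refers to the design alone.

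\begin{proposition}[Existence of conflicts]\label{prop:conflict}
Every non-nested design has a conflict.
\end{proposition}

\noindent The proof studies unions of up-sets and down-sets whose affine hull contains $q$. If there is no conflict, two members of any such union already suffice. This forces $S$ to contain a monotone path along the edges of the cube from $(0,\dots,0)$ to $(1,\dots,1)$. A last argument shows that $S$ contains nothing else.

\begin{lemma}[A conflict reverses the sign]\label{lem:neg}
Given a conflict, let $\Pi$ be the orthogonal projection onto $H_F$. If $\theta$ is admissible and $\ip{p}{\Pi s}\ne0$, then conclusions \textnormal{(i)} and \textnormal{(ii)} of Theorem~\ref{thm:main} hold for $\theta$.
\end{lemma}

PRD keeps each Wald estimand within the range of the LATEs. It places no bound on efficient GMM.

\begin{corollary}[Unbounded distortion under PRD]\label{cor:prd}
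Let $\mu$ be non-nested and satisfy PRD: $\E[f(\bZ_{-\ell})\mid Z_\ell=1]\ge\E[f(\bZ_{-\ell})\mid Z_\ell=0]$ for every $\ell$ and nondecreasing $f$. Over the laws in $\cP(\mu)$ with $Y(1)>Y(0)$ and all $\LATE_t\in[1,2]$, each of TSGMM, EGMM, and CUE is unbounded above and below.
\end{corollary}

\subsection{Continuous updating}

Nesting does not protect CUE. The mechanism that \citet{Kolesar} found for LIML, and that \citet{DY} illustrate for CUE, operates in every design. We record this to complete the comparison.

\begin{proposition}[CUE is safe in no design]\label{prop:cue}
For every design $\mu$ there is $P\in\cP(\mu)$ with $Y(1)>Y(0)$ almost surely at which $Q$ attains its minimum, and does so only at negative values.
\end{proposition}

\section{Other instrument specifications}\label{sec:ext}

\subsection{Imbens--Angrist monotonicity}

The monotonicity condition of \citet{IA} requires the types with positive mass to be totally ordered, but does not say how the instrument values are ranked. Under it we can classify arbitrary discrete instruments.

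\begin{proposition}[Saturation is necessary and sufficient]\label{prop:ia}
Let $\bZ\in\R^L$ have finite support and positive definite covariance. Replace Assumption~\ref{a:mono} by Imbens--Angrist monotonicity, and positivity of $\gamma$ by $\gamma\ne0$. Then each of statements \textnormal{(b)}, \textnormal{(c)}, and \textnormal{(d)} of Theorem~\ref{thm:main} holds if and only if the instruments are block-saturated.
\end{proposition}

\noindent A full set of judge dummies is therefore safe under this form of monotonicity. The necessity part uses the freedom to choose the ranking. We do not claim it when the ranking is restricted in advance.

\subsection{Covariates}

Let $X$ have finite support. Suppose that, given $X=x$, the law belongs to $\cP(\mu_x)$ for a design $\mu_x$ with covariance matrix $\Sigma_x$. Demean $Y$, $D$, and $\bZ$ within covariate cells. The \emph{pooled} specification uses the $L$ demeaned instruments. The \emph{interacted} specification multiplies each of them by every cell indicator. An estimand is now LATE if it is a convex combination of the cell-specific effects of the complier types with positive mass.

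\begin{proposition}[Interacted and pooled instruments]\label{prop:cov}
Fix the law of $(X,\bZ)$.
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item Interacted TSGMM is always LATE if and only if every $\mu_x$ is nested.
\item Pooled TSGMM is always LATE if and only if every $\mu_x$ is nested and the matrices $\Sigma_x$ are proportional to one another. When the nesting order is the same in all cells, proportionality means that $\bZ$ is independent of $X$.
\end{enumerate}
The same statements hold for EGMM.
\end{proposition}

\section{Applications}

\subsection{Two independent randomizations}

Let $Z_1$ and $Z_2$ be independent fair coins. The instruments $z_1+z_2-1$ and $z_1-z_2$ have disjoint supports, so \eqref{eq:normal} gives
\[
h_v=\frac{p_{11}-p_{00}}{v_{11}+v_{00}}\,(z_1+z_2-1)+\frac{p_{10}-p_{01}}{v_{10}+v_{01}}\,(z_1-z_2),
\]
where subscripts denote instrument values. Suppose $p_{10}>p_{01}$ and some individuals have type $t(z)=z_2$. They receive negative weight exactly when
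\[
\frac{v_{11}+v_{00}}{v_{10}+v_{01}}>\frac{p_{11}-p_{00}}{p_{10}-p_{01}}.
\]
With $(p_{00},p_{01},p_{10},p_{11})=(0.1,0.2,0.7,0.85)$, a ratio above $1.5$ is enough. For 2SLS, which has constant $v$, the inequality never holds.

If $p_{10}=p_{01}$, then $h_v$ is a positive multiple of $z_1+z_2-1$ for every $v$, and all type weights are nonnegative. This is the case $\gamma_1=\gamma_2$. It shows that the exceptional hyperplane in Theorem~\ref{thm:main} is needed.

\subsection{Examiner leniency}

In their patent application, \citet{CK} find negative efficient-GMM shares on two of six cumulative thresholds, while all their estimated type weights are positive. Without covariates, Theorem~\ref{thm:main} says that the population type weights must be positive, and \eqref{eq:closed} gives their values.

Their specification pools instruments that are demeaned within art-unit-by-year cells, so this guarantee does not apply to it directly. Proposition~\ref{prop:cov} shows that the distinction matters. If every cell contains all leniency groups and the group shares vary across cells, pooled efficient GMM can have the wrong sign. Interacting the thresholds with the cells restores the population guarantee.

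\section{Conclusion}

Under coordinatewise monotonicity, whether efficient GMM is guaranteed to be LATE depends only on whether the binary instruments are nested. If they are, two-step and iterated GMM are convex averages of complier effects, although the residual variances still determine which average. If they are not, almost every first stage is compatible with a sign reversal, and no Hansen-efficient procedure escapes it.

The negative result concerns guarantees, and a particular application may still have nonnegative weights. The signs of $\ip{h_{v_\beta}}{t}$ are identified and can be examined. A researcher who wants the interpretation in advance must either use nested instruments or give up Hansen efficiency, for example by averaging the Wald estimands with chosen weights under PRD, as \citet{CK} propose.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof combines Lemma~\ref{lem:pos}, Proposition~\ref{prop:conflict}, and Lemma~\ref{lem:neg}, which are proved below without using the theorem.

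Let $\mu$ be nested. A totally ordered subset of the cube has at most $L+1$ points, and positive definiteness of $\Sigma$ requires at least $L+1$. So the $L$-dimensional space $H$ contains every mean-zero function on $S$. The types are totally ordered, and Lemma~\ref{lem:pos} gives the positive weights. By \eqref{eq:weights}, $\Phi$ maps $\R$ continuously into the compact interval spanned by the complier LATEs. It therefore has a fixed point, and (b) and (c) hold. So does (d), because TSGMM is Hansen-efficient.

Let $\mu$ be non-nested. Take a conflict from Proposition~\ref{prop:conflict} and define $b$ by $(\Pi s)(z)=b'(z-q)$. Then $b\ne0$ and $\ip{p}{\Pi s}=b'\gamma$, so Lemma~\ref{lem:neg} gives (i) and (ii).

To see that admissible $\theta$ exist, let $a$ minimize $a'\Sigma a$ over the unit simplex in $\R^L$. The first-order conditions give $(\Sigma a)_\ell\ge a'\Sigma a>0$ for all $\ell$. Placing mass $a_\ell$ on the type $z\mapsto z_\ell$ gives $\gamma=\Sigma a$, and every nearby $\theta$ with full support is admissible. Admissibility is an open condition.

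Finally, $b'\gamma$ is linear in $\theta$. It equals zero when all mass is on never-takers and $\|\Pi s\|^2>0$ when all mass is on $s$, so it vanishes only on a null subset of the simplex. Hence (b), (c), and (d) all fail. \qed

\subsection{Proof of Lemma~\ref{lem:pos}}

Suppose $t(z)=1$ and $t(z')=0$. Every type $r$ with positive mass satisfies $r\ge t$ or $r\le t$, and in either case $r(z)\ge r(z')$. Since $\theta_t>0$, it follows that $p(z)>p(z')$.

By \eqref{eq:normal}, $vh_v-p$ is orthogonal to $H$. So on each block $B$ there is a constant $c_B$ with $vh_v=p-c_B$. A block on which $t$ is constant contributes zero to $\ip{h_v}{t}$. On any other block, either $p>c_B$ throughout $B\cap\{t=1\}$ or $p<c_B$ throughout $B\cap\{t=0\}$. As $v\ge0$, either $h_v>0$ on the first set or $h_v<0$ on the second. In both cases
\[
\sum_{z\in B:\,t(z)=1}\mu_zh_v(z)=-\sum_{z\in B:\,t(z)=0}\mu_zh_v(z)>0.
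\]
Summing over blocks proves the lemma. \qed

\subsection{Proof of Proposition~\ref{prop:conflict}}

Assume that $\mu$ has no conflict. We show that it is nested. Regard the elements of $H$ as the affine functions on $\R^L$ that vanish at $q$. Call $A\subseteq S$ \emph{balanced} if $q$ lies in its affine hull. The set $S$ is balanced, as is every superset of a balanced set.

\medskip\noindent\emph{Step 1: the coordinates of $q$ are distinct.}
Suppose $q_k=q_\ell$ with $k\ne\ell$. The set $F=\{z\in S:z_k=z_\ell\}$ is the union of the up-set where both coordinates are one and the down-set where both are zero. Off $F$ we have $z_k+z_\ell=1$. So every $h\in H_F$ satisfies $\ip{h}{z_k}+\ip{h}{z_\ell}=\ip{h}{1}=0$. The function $h=z_k-z_\ell$ belongs to $H_F$, and $\ip{h}{z_k}=\|h\|^2/2>0$. This is a conflict.

\medskip\noindent\emph{Step 2: if $A_1,\dots,A_m$ are up-sets or down-sets with balanced union, then $A_i\cup A_j$ is balanced for some $i,j$, possibly equal.}
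Suppose not. Label each $A_i$ as an up-set ($\sigma_i=1$) or a down-set ($\sigma_i=-1$). Choose sets $B_i\subseteq A_i$ of the same kinds, with balanced union $B$, so that $\sum_i|B_i|$ is minimal. At least three of them are nonempty.

In each nonempty $B_i$ choose a point $u_i$ that is minimal if $\sigma_i=1$ and maximal if $\sigma_i=-1$. Deleting $u_i$ from $B_i$ leaves a set of the same kind. By minimality, $u_i$ therefore lies in no other $B_j$, and $B\setminus\{u_i\}$ is not balanced. Let $f_i$ be an affine function that vanishes on $B\setminus\{u_i\}$ and has $f_i(q)=1$.

Write $q=\sum_{z\in B}\nu_zz$ with $\sum_z\nu_z=1$. Applying $f_i$ gives $1=\nu_{u_i}f_i(u_i)$, so both factors are nonzero. Among three nonzero numbers $\sigma_i\nu_{u_i}$, two have the same sign. Say these have indices $1$ and $2$, and put
\[
F=B\setminus\{u_1,u_2\}=(B_1\setminus\{u_1\})\cup(B_2\setminus\{u_2\})\cup B_3\cup\dots\cup B_m .
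\]
This is the union of an up-set and a down-set.

For $i=1,2$ define the type $t_i=\ind_{B_i}$ if $\sigma_i=1$, and $t_i=1-\ind_{B_i}$ otherwise. Every $h\in H_F$ has $\ip{h}{t_i}=\sigma_i\mu_{u_i}h(u_i)$, and hence
\[
0=h(q)=\nu_{u_1}h(u_1)+\nu_{u_2}h(u_2)
=\frac{\sigma_1\nu_{u_1}}{\mu_{u_1}}\ip{h}{t_1}+\frac{\sigma_2\nu_{u_2}}{\mu_{u_2}}\ip{h}{t_2}.
\]
The two coefficients have the same sign. Moreover $h=f_1-f_2$ belongs to $H_F$ and has $h(u_1)=f_1(u_1)\ne0$. This is a conflict.

\medskip\noindent\emph{Step 3: $S$ contains a totally ordered set of $L+1$ points.}
If $L=2$, then $|S|\ge3$, and the claim can fail only for $S=\{00,10,01\}$ or $S=\{11,10,01\}$. In both cases each singleton is an up-set or a down-set. No two points form a balanced set, since $q$ is interior to the triangle. This contradicts Step~2.

Let $L\ge3$. Identify points of the cube with subsets of $[L]=\{1,\dots,L\}$. For $u\in S$ put $\up u=\{z\in S:z\supseteq u\}$ and $\dn u=\{z\in S:z\subseteq u\}$. A set on which some coordinate is constant is not balanced, because $0<q_\ell<1$. A set on which two coordinates agree is not balanced, by Step~1. Consequently, none of the following sets is balanced:
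\begin{align*}
&\up u\cup\up u'&&\text{if }u\cap u'\ne\emptyset,\\
&\dn w\cup\dn w'&&\text{if }w\cup w'\ne[L],\\
&\up u\cup\dn w&&\text{if }|u\setminus w|\ge2.
\end{align*}
Step~2 now gives the following rule.
\begin{quote}
($*$) Let $\cU,\cD\subseteq S$. Suppose $u\cap u'\ne\emptyset$ for all $u,u'\in\cU$, and $w\cup w'\ne[L]$ for all $w,w'\in\cD$. If $\bigcup_{u\in\cU}\up u\cup\bigcup_{w\in\cD}\dn w$ is balanced, then $\up u\cup\dn w$ is balanced for some $u\in\cU$ and $w\in\cD$ with $|u\setminus w|\le1$.
\end{quote}
Call a pair $(w,u)$ of points of $S$ a \emph{balanced edge} if $u$ is $w$ with one element added and $\up u\cup\dn w$ is balanced. The pair supplied by ($*$) is a balanced edge whenever $|u|>|w|$.

We first find one balanced edge. Let $\cU$ contain the $z\in S$ with $|z|>L/2$, together with those having $|z|=L/2$ and $1\in z$. Let $\cD=S\setminus\cU$. The union in ($*$) is $S$, so the rule supplies a pair $u,w$. It is a balanced edge unless $|u|=|w|=L/2$. In that case $L\ge4$ and $|u\cap w|\ge L/2-1\ge1$. Apply ($*$) again, with $\cU=\{u,w\}$ and $\cD=\{z\in S:z\subsetneq w\}$. The union contains $\up u\cup\dn w$, and each member of $\cU$ has more elements than each member of $\cD$. We obtain a balanced edge.

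A balanced edge $(w,u)$ can be extended in both directions. If $u\ne[L]$, apply ($*$) with $\cU=\{z\in S:z\supsetneq u\}$ and $\cD=\{u\}$. The members of $\cU$ all contain $u\ne\emptyset$, and the union contains $\up u\cup\dn w$. This gives a balanced edge $(u,u')$. If $w\ne\emptyset$, the choice $\cU=\{w\}$ and $\cD=\{z\in S:z\subsetneq w\}$ gives a balanced edge $(w',w)$ in the same way. Repeating these steps produces a path in $S$ from $\emptyset$ to $[L]$ that adds one element at a time.

\medskip\noindent\emph{Step 4: the design is nested.}
Relabel the coordinates so that the path is $z^0,\dots,z^L$, where $z^j$ has ones in its first $j$ places. Set $z_0\equiv1$. We prove by induction on $k=1,\dots,L-1$ that $z_k\ge z_{k+1}$ on $S$, given that $z_{k-1}\ge z_k$ on $S$.

Put $d=\E[Z_{k-1}-Z_k]$ and $d'=\E[Z_k-Z_{k+1}]$. The induction hypothesis and $z^{k-1}\in S$ give $d>0$. The set $F=\{z\in S:z_{k-1}=z_k=z_{k+1}\}$ is the union of an up-set and a down-set, and it contains every $z^j$ with $j\ne k-1,k$. The $z^j$ form an affine basis, so an affine function vanishing on $F$ is a combination of $z_{k-1}-z_k$ and $z_k-z_{k+1}$. Hence $H_F$ is spanned by
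\[
h=d\,(z_k-z_{k+1})-d'\,(z_{k-1}-z_k).
\]
On $\{z_k=1\}$ we have $h=d(1-z_{k+1})\ge0$, with strict inequality at $z^k$. Thus $\ip{h}{z_k}>0$. Since $H_F$ is one-dimensional and there is no conflict, $\ip{h}{t}\ge0$ for every type $t$.

It follows that $h$ has nonpositive integral over every down-set. On the down-set $\{z_k=z_{k+1}=0\}$, which contains $z^{k-1}$, we have $h=-d'z_{k-1}$. Therefore $d'\ge0$.

Now consider the up-set $\{z_{k+1}=1\}$. There $h=0$ if $z_k=1$, and $h=-d-d'z_{k-1}<0$ if $z_k=0$. Because $\ip{h}{z_{k+1}}\ge0$, no point of $S$ has $z_k=0$ and $z_{k+1}=1$. This completes the induction. \qed

\subsection{Proof of Lemma~\ref{lem:neg}}

The argument uses neither that the instruments are binary nor that the order on $S$ is coordinatewise. It uses positivity of $\gamma$ only to place the constructed laws in $\cP(\mu)$. Define the types $t^+=\ind_{U^+}$ and $t^-=1-\ind_{U^-}$. They are distinct, since otherwise $F=S$ and $H_F=\{0\}$.

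\medskip\noindent\emph{Step 1: a variance function with a negative weight.}
Let $v^M=1+M(\ind_{U^+}+\ind_{U^-})$ and $h^M=h_{v^M}$. Taking $k\in H_F$ in \eqref{eq:normal} gives $\Pi h^M=\Pi p$. Taking $k=h^M$ gives
\[
\|h^M\|^2+M\|h^M\ind_F\|^2\le\|p\|\,\|h^M\|.
\]
So $h^M$ is bounded, and its limit points as $M\to\infty$ lie in $H_F$. Hence $h^M\to\Pi p$.

The number $\ip{\Pi p}{s}=\ip{p}{\Pi s}$ is nonzero, and $\ip{\Pi p}{t}$ has the opposite sign. Fix $M>0$ so large that $v=v^M$ satisfies $\psi_s(v)\psi_t(v)<0$. We can then choose $\tau_r>0$ for every type $r$ so that
\[
\beta^*=\sum_r\psi_r(v)\,\tau_r<0.
\]

\medskip\noindent\emph{Step 2: conclusion (i).}
For $N\ge1$, let $\zeta=\pm\sqrt N$ with equal probabilities. Let $\xi^\pm$ be gamma variables with means $\tau_{t^\pm}$ and variances $NM/\theta_{t^\pm}$. Take $\zeta$, $\xi^+$, $\xi^-$, $T$, and $\bZ$ independent, and set
\[
(Y(0),Y(1))=
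\begin{cases}
(\zeta,\ \zeta+\xi^+),&T=t^+,\\
(\zeta+\tau_{t^-}-\xi^-,\ \zeta+\tau_{t^-}),&T=t^-,\\
(\zeta,\ \zeta+\tau_T),&\text{otherwise}.
\end{cases}
\]
Then $Y(1)>Y(0)$ and $\LATE_r=\tau_r$, so $g(\cdot)$ and $\beta^I$ do not depend on $N$.

With $R=\tau_TD$ we have $Y=R+e$, where $\E[e\mid T,\bZ]=0$ and $\E[e^2\mid\bZ]=Nv(\bZ)$. Writing tildes for demeaned variables,
\begin{equation}\label{eq:vN}
v_\beta(z)=Nv(z)+\E[(\tilde R-\beta\tilde D)^2\mid\bZ=z].
\end{equation}
The last term is a quadratic in $\beta$ that does not depend on $N$. The variable $\tilde R$ is bounded, and $1\ge|\tilde D|\ge\min\{\E D,1-\E D\}>0$. Also $(\tilde R-\beta\tilde D)^2\ge\beta^2\tilde D^2/2-\tilde R^2$. Hence there are constants $0<c<C$ such that, for all large $N$ and all $\beta$,
\begin{equation}\label{eq:eig}
c\,(N+\beta^2)I\preceq\Omega(\beta)\preceq C\,(N+\beta^2)I.
\end{equation}
In particular $|\Phi|\le K_0=(C/c)\|g(0)\|/\|\gamma\|$ on $\R$.

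By \eqref{eq:vN}, as $N\to\infty$, $\Omega(\beta)/N\to\Omega_v$ and its derivative in $\beta$ tends to zero, uniformly on compact sets. By \eqref{eq:weights}, $\Phi\to\beta^*$ and $\Phi'\to0$ in the same sense. So TSGMM tends to $\beta^*$. For large $N$, $\Phi$ maps $\R$ into $[-K_0,K_0]$ and is a contraction there. It thus has a unique fixed point, which attracts every starting value and tends to $\beta^*$.

For CUE, $NQ$ converges uniformly on compact sets to $Q^*(\beta)=g(\beta)'\Omega_v^{-1}g(\beta)$. This is a strictly convex quadratic minimized at $\beta^*$. If $K\ge2\|g(0)\|/\|\gamma\|$, $|\beta|\ge K$, and $N\ge K^2$ is large, then \eqref{eq:eig} gives
\[
NQ(\beta)\ge\frac{N\beta^2\|\gamma\|^2}{4C(N+\beta^2)}\ge\frac{K^2\|\gamma\|^2}{8C}.
\]
Choose such a $K>|\beta^*|$ for which the right side exceeds $Q^*(\beta^*)+1$. For large $N$, minimizers of $Q$ then exist and lie in $[-K,K]$, and they tend to $\beta^*$. Since $\beta^*<0$, (i) follows.

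\medskip\noindent\emph{Step 3: conclusion (ii).}
Rescale the $\tau_r$, and with them $\beta^*$, so that all $\tau_r<1$. Put $\sigma_{t^+,1}^2=1+M/\theta_{t^+}$ and $\sigma_{t^-,0}^2=1+M/\theta_{t^-}$, and let $\sigma_{r,d}=1$ in all other cases.

Define $P_\epsilon$ as follows. Given $T=r$, the potential outcomes are independent, $Y(d)$ takes the values $\pm\sigma_{r,d}$, $Y(0)$ has mean zero, and $Y(1)$ has mean $\epsilon\tau_r$. These laws belong to $\cP(\mu)$ and have a common finite support. They satisfy $P_\epsilon=(1-\epsilon)P_0+\epsilon P_1$.

At $P_0$ we have $g(0)=0$ and $\Omega(0)=\Omega_v$. By \eqref{eq:eff} and \eqref{eq:weights}, a Hansen-efficient estimand equals $\epsilon\beta^*+o(\epsilon)$ at $P_\epsilon$. This is negative for small $\epsilon>0$, although $\LATE_r=\epsilon\tau_r>0$ for all $r$. \qed

\subsection{Proof of Corollary~\ref{cor:prd}}

Under PRD every $c_r$ has nonnegative entries \citep[Proposition~3]{CK}. Take a conflict and an admissible $\theta$ with $\ip{p}{\Pi s}\ne0$. Let $\theta^\circ$ put masses $1/(1+\kappa)$ on $s$ and $\kappa/(1+\kappa)$ on $t$. Then $\theta^\epsilon=\epsilon\theta+(1-\epsilon)\theta^\circ$ is admissible for $0<\epsilon<1$. Since $\Pi(s+\kappa t)=0$, its propensity score has projection $\epsilon\Pi p$.

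Step~1 of the preceding proof shows that, under $\theta^\epsilon$,
\[
\lim_{M\to\infty}\psi_r(v^M)=\frac{\theta^\epsilon_r\,\ip{\Pi p}{r}}{\epsilon\,\|\Pi p\|^2},\qquad r\in\{s,t\}.
\]
As $\epsilon\downarrow0$, one of these limits tends to $+\infty$ and the other to $-\infty$. Set $\tau_r=2$ for one of the two types and $\tau=1$ for all others. Then $\beta^*=1+\psi_r(v^M)$. The construction in Step~2 brings all three estimands arbitrarily close to $\beta^*$, whatever its sign. \qed

\subsection{Proof of Proposition~\ref{prop:cue}}

We mix two populations. The first has an admissible $\theta$, $Y(0)=0$, and $Y(1)=\tau_T>0$, with moments $g_0-\beta\gamma$. The $c_t$ span $\R^L$ and $L\ge2$, so we can choose the $\tau_t$ to make $g_0$ not proportional to $\gamma$. Then
\[
(g_0-\beta\gamma)'\Sigma^{-1}(g_0-\beta\gamma)=A\{(\beta-\bar\beta)^2+J\}
\]
for some $\bar\beta$ and some $A,J>0$.

The second population consists of always-takers and never-takers in equal shares, all with treatment effect one. Their observed outcome is $Y=(\bar\beta+\eta)D\pm\sqrt{J/8}$, with an independent fair sign and $\eta>0$.

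Give the first population probability $\epsilon\in(0,1)$. The resulting law belongs to $\cP(\mu)$ and has moments $\epsilon(g_0-\beta\gamma)$. As $\epsilon\downarrow0$, the coefficients of the quadratic $\Omega(\beta)$ tend to those of $\tfrac14\{(\beta-\bar\beta-\eta)^2+J/2\}\Sigma$. Dividing by $1+\beta^2$ shows that, uniformly on $\R$,
\[
\frac{Q(\beta)}{4A\epsilon^2}\longrightarrow\rho(\beta)=\frac{(\beta-\bar\beta)^2+J}{(\beta-\bar\beta-\eta)^2+J/2}.
\]
We have $\rho(\beta)\to1$ as $|\beta|\to\infty$, and $\rho(\beta)<1$ exactly when $\beta<\bar\beta+\eta/2-J/(4\eta)$. Fix $\eta$ so small that this threshold is negative. For small $\epsilon$, $Q$ then attains its minimum, and only at negative values. \qed

\subsection{Proof of Proposition~\ref{prop:ia}}

Sufficiency follows from Lemma~\ref{lem:pos} as in the proof of Theorem~\ref{thm:main}.

For necessity, follow \citet{Rock} and call a nonzero $h\in H$ \emph{elementary} if its support is minimal under inclusion. If $h$ is elementary with zero set $F$, then $H_F=\R h$, since a second independent element could be used to cancel one more value. The elementary functions span $H$: subtract a suitable multiple of one to shrink the support, and repeat.

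Suppose an elementary $h$ has at least three support points. It has the same sign at two of them, $u$ and $w$. Totally order $S$ with the points of $F$ at the top, $u$ next, and $w$ at the bottom. For this order take $U^+=F$, $U^-=\emptyset$, $s=\ind_{F\cup\{u\}}$, and $t=1-\ind_{\{w\}}$. These form a conflict, because
\[
\ip{h}{s}=\mu_uh(u),\qquad\ip{h}{t}=-\mu_wh(w).
\]
Choose $\theta$ with positive mass on exactly the nondecreasing types for this order, and with $\ip{h}{p}\ne0$. Imbens--Angrist monotonicity holds and $\gamma\ne0$. The proof of Lemma~\ref{lem:neg} shows that (b), (c), and (d) fail.

So if any of them holds, every elementary function has two support points. Having mean zero, it is a multiple of some $\ind_{\{u\}}/\mu_u-\ind_{\{w\}}/\mu_w$. Write $u\sim w$ when this difference lies in $H$. This is an equivalence relation, and $H$ is spanned by the differences within its classes. Those differences span the functions with mean zero on each class. \qed

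\subsection{Proof of Proposition~\ref{prop:cov}}

Take inner products under the law of $(X,\bZ)$, and let $H$ be the span of the instruments in the specification. Identify type $t$ in cell $x$ with the function $\ind\{X=x\}\,t(\bZ)$, and let its $\theta$ be the conditional probability of that type. Then \eqref{eq:normal} and \eqref{eq:weights} hold unchanged.

Steps~1 and~2 of the proof of Lemma~\ref{lem:neg} also carry over, with within-cell demeaning, when $U^+$ and $U^-$ lie in a single cell. The extra noise is given to the types $t^\pm$ of that cell, and $s$ and $t$ may belong to any cells. As in the proof of Theorem~\ref{thm:main}, admissible type distributions with $\ip{p}{\Pi s}\ne0$ exist. Any such conflict therefore produces a law at which TSGMM and EGMM are not LATE.

In both specifications, restricting $H$ to cell $x$ gives all centered linear instruments of $\mu_x$. A conflict for $\mu_x$ is thus a conflict for the whole system, so nesting in every cell is necessary. In the interacted specification it is also sufficient. Indeed, the proof of Lemma~\ref{lem:pos} applies with cells as blocks, since it only compares points within a block. This proves (a).

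For (b), suppose every cell is nested. Its complier types are $z_1,\dots,z_L$. For the pooled instrument with coefficient vector $a$, the inner product with type $z_\ell$ in cell $x$ is $\Pr(X=x)(\Sigma_xa)_\ell$.

Fix a cell $x$, with instrument mean $q_x$. Let $w_\ell<u_\ell$ be the adjacent support points that differ in coordinate $\ell$. Then
\begin{equation}\label{eq:dual}
[\Sigma_x^{-1}(z-q_x)]_\ell=\frac{\ind\{z=u_\ell\}}{\mu_x(u_\ell)}-\frac{\ind\{z=w_\ell\}}{\mu_x(w_\ell)}.
\end{equation}
To see this, note that both sides are centered linear instruments in the cell, and the covariance of each with $\bZ$ is the $\ell$th unit vector $e_\ell$.

We use two standard facts \citep{BP}. A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse. A nonnegative matrix with a nonnegative inverse has exactly one nonzero entry in each row and column.

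Suppose $\Sigma_x=\lambda_x\Sigma_0$ with $\lambda_x>0$. By \eqref{eq:dual}, each vector $\Sigma_0^{-1}(z-q_x)$ has at most one positive and one negative entry. So $A=\Sigma_0^{-1}\Omega(\beta)\Sigma_0^{-1}$ has nonpositive off-diagonal entries, and $A^{-1}\ge0$ entrywise. Also $\Sigma_0^{-1}\gamma\ge0$, since $\gamma$ is a nonnegative combination of columns of the $\Sigma_x$. Thus $a=\Omega(\beta)^{-1}\gamma$ satisfies
\[
\Sigma_xa=\lambda_xA^{-1}\Sigma_0^{-1}\gamma\ge0,
\]
and all weights are nonnegative.

Conversely, suppose there is no conflict. Let $F$ consist of the points of cell $x$ other than $w_\ell$ and $u_\ell$. By \eqref{eq:dual}, $H_F$ is spanned by the instrument with $a=\Sigma_x^{-1}e_\ell$. Its inner product with type $z_\ell$ in cell $x$ is positive, so $\Sigma_{x'}a\ge0$ for every cell $x'$. Hence $G=\Sigma_{x'}\Sigma_x^{-1}$ is nonnegative. Exchanging the cells shows that $G^{-1}$ is nonnegative too, so $G$ is a positively scaled permutation matrix.

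As a product of positive definite matrices, $G$ has positive eigenvalues. A permutation cycle of length $m\ge2$ would contribute all $m$th roots of a positive number, so $G$ is diagonal. Since $G\Sigma_x$ is symmetric and the covariance matrix of a nested design has no zero entry, $G$ is a multiple of the identity.

Finally, suppose the cells share the support $z^0<\dots<z^L$. The matrix $\Sigma_x^{-1}$ is the Gram matrix of the functions in \eqref{eq:dual}. Its $(\ell,\ell+1)$ entry is $-1/\mu_x(z^\ell)$, and its $(\ell,\ell)$ entry is $1/\mu_x(z^{\ell-1})+1/\mu_x(z^\ell)$. As $L\ge2$, proportional matrices force proportional, and hence equal, laws $\mu_x$. \qed

\end{document}
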